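\documentclass[preprint,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\begin{document}

\title{Two Loop Probes of PeV Scale Sfermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the flavor enhanced electric dipole moments (EDMs) of the electron and the light quarks in split supersymmetry at leading power in the sfermion mass $\tilde m$. The known one loop contributions are proportional to $\mu$ times a gaugino mass, and fall as $1/\tilde m^4$ if the higgsinos are light. We show that a set of two loop diagrams escapes this suppression and falls only as $1/\tilde m^2$. We obtain these diagrams in closed form, for all three gauge couplings and to all orders in the mass insertions. For TeV gauginos and higgsinos and PeV squarks, they increase the flavor enhanced nucleon EDMs by a factor of several hundred. In a standard benchmark the projected reach of the proton EDM grows from 0.25~PeV to 1.9~PeV, so that PeV sensitivity no longer requires heavy higgsinos. The same diagrams give a non-decoupling correction to the up quark mass. It can account for the entire mass, and it shifts the strong CP phase however large the splitting is.
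\end{abstract}

\maketitle

\section{Introduction}

The Higgs mass and the absence of superpartners at the LHC are both explained if the sfermions lie at 100--1000~TeV while the gauginos stay near a TeV~\cite{minisplit}. In this mini-split spectrum the sfermion masses may have a generic flavor structure. Their effects must then be sought in low energy experiments.

Altmannshofer, Harnik and Zupan~\cite{AHZ} surveyed these experiments. They found that kaon mixing already tests PeV squarks, and that hadronic EDMs will do so in the future. EDMs reach this far because flavor mixing among both left- and right-handed sfermions lets the chirality flip take place in the third generation. The up quark EDM is then proportional to $m_t$.

The conclusion about EDMs needs heavy higgsinos. The one loop diagram contains a gaugino mass $M$ and a left-right sfermion mixing proportional to $\mu$, so it scales as $m_t\,\mu M/\tilde m^4$. For $\mu$ near a TeV, as needed for higgsino dark matter, most of the reach is lost.

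No symmetry enforces this suppression. Gaugino masses and $\mu$ break an $R$ symmetry under which all Standard Model (SM) fields are neutral, and the dipole operators respect this symmetry. A term of order $m_t/\tilde m^2$ is therefore allowed. In this work we show that it appears at two loops and compute it. For the up quark its logarithmic part is
\begin{equation}\label{eq:LL}
\frac{d_u}{e}\simeq-\frac83\,\frac{\alpha_s}{4\pi}\frac{\alpha_2}{4\pi}\,\frac{m_t}{\tilde m^2}\,
{\rm Im}(\delta^R_{ut}\delta^L_{tu})\,\log\frac{\tilde m^2}{m_\chi^2}\,,
\end{equation}
where $m_\chi$ is the heavier chargino mass and $\delta^{L,R}$ are mass insertions. At the PeV scale the extra loop factor costs much less than $\mu M/\tilde m^2\sim10^{-5}$.

Section~\ref{sec:setup} describes the setup, summarizes the results and compares them with earlier work. Section~\ref{sec:EDM} gives the EDMs and their reach. Section~\ref{sec:mass} treats the up quark mass and the strong CP phase, and Section~\ref{sec:disc} concludes. The two loop calculation is in Appendix~\ref{app:calc} and the loop functions are in Appendix~\ref{app:loop}.

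\section{Setup and Main Results}\label{sec:setup}

We take the field content of the minimal supersymmetric SM. The gaugino masses $M_{1,2,3}$ and, unless stated otherwise, $\mu$ lie well below the sfermion masses and well above $m_W$. We neglect $A$-terms, which are loop suppressed in mini-split spectra.

For each fermion type $f=u,d,e$ we use the basis in which the loop corrected mass term is $\bar f_R\,{\rm diag}(m_1,m_2,m_3)f_L$, with real $m_k$. The partners of $f_R$ and $f_L$ have arbitrary mass matrices
\begin{equation}
m_R^2=W^R\,{\rm diag}(a_i)\,W^{R\dagger},\qquad m_L^2=W^L\,{\rm diag}(b_j)\,W^{L\dagger}.
\end{equation}
We neglect the Yukawa couplings of the external first generation fermions, including CKM suppressed ones such as $y_tV_{td}$. The remaining terms, which we call flavor enhanced, have the form
\begin{equation}\label{eq:sum}
\langle K\rangle=\sum_{i,j,k}W^R_{1i}W^{R*}_{ki}\,m_k\,W^L_{kj}W^{L*}_{1j}\,K(a_i,b_j)\,.
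\end{equation}
By unitarity, any part of $K(a,b)$ that depends on only one argument gives a term proportional to $m_1$. We drop such parts.

For numerical examples we write $m^2_{L,R}=\tilde m^2(1+\delta^{L,R})$ and expand in $\delta$. The third generation term of Eq.~\eqref{eq:sum} becomes $m_3\,\delta^R_{13}\delta^L_{31}\,\tilde m^4\partial_a\partial_bK$, evaluated at $a=b=\tilde m^2$. Our benchmark is the one used for small $\mu$ in Ref.~\cite{AHZ},
\begin{equation}\label{eq:bench}
M_1=M_2=2~{\rm TeV},\quad M_3=10~{\rm TeV},\quad \tan\beta=2,\quad {\rm Im}(\delta^R_{13}\delta^L_{31})=0.3^2,
\end{equation}
with $\mu=1$~TeV. We take $\mu M_i$ real in the benchmark, so that the only new phases are in the sfermion masses. Tab.~\ref{tab:reach} shows the reach with and without the two loop terms.

\begin{table}[tb]
\begin{tabular}{clcc}
\hline\hline
observable & \quad sensitivity & \quad one loop\quad & \quad with two loops\quad\\
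\hline
$d_p$ & \quad $10^{-29}\,e$\,cm (projected~\cite{pEDM}) & 0.25 PeV & 1.9 PeV\\
$d_n$ & \quad $10^{-28}\,e$\,cm (projection used in~\cite{AHZ}) & 70 TeV & 220 TeV\\
$d_e$ & \quad $4.1\times10^{-30}\,e$\,cm (current~\cite{JILA}) & 34 TeV & 37 TeV\\
$d_e$ & \quad $10^{-32}\,e$\,cm (illustrative) & 150 TeV & 410 TeV\\
\hline
$\bar\theta$ & \quad $10^{-10}$ (current, no axion) & $\sim10^{3}$ PeV & any mass\\
\hline\hline
\end{tabular}
\caption{Sfermion mass probed for the benchmark~\eqref{eq:bench} with $\mu=1$~TeV. Both columns use the same inputs. The nucleon EDM entries assume that an axion removes $\bar\theta$.}
\label{tab:reach}
\end{table}

One loop flavor enhanced EDMs from PeV sfermions were studied in Refs.~\cite{AHZ,MPR,MN}, and the logarithms of $M_3/\tilde m$ were resummed in Refs.~\cite{AHZ,FHNT}. Work on light higgsinos has concentrated on Barr-Zee diagrams~\cite{GR,LPR,Cesarotti,FR}, which contain no sfermions and are proportional to $m_1$.

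The closest earlier calculation is by Hisano, Nagai and Paradisi~\cite{HNP}. They inserted $\tan\beta$ enhanced threshold corrections into the one loop diagrams. They showed that the resulting mismatch between higgsino couplings and fermion masses gives chargino contributions proportional to a third generation mass. The logarithm in Eq.~\eqref{eq:LL} comes from a mismatch of this kind. Their $\tan\beta$ enhanced corrections, however, are proportional to $\mu$ and vanish in the split limit. The corrections found here survive that limit, and we evaluate the full two loop diagrams.

\section{Electric Dipole Moments}\label{sec:EDM}

We define the EDM $d_f$ and the chromo-EDM (CEDM) $\tilde d_f$ with the conventions of Ref.~\cite{AHZ},
\begin{equation}
{\cal L}_{\rm eff}=-\frac i2 d_f\,\bar f\sigma^{\mu\nu}\gamma_5fF_{\mu\nu}-\frac i2\tilde d_f\,g_s\,\bar f\sigma^{\mu\nu}\gamma_5T^Af\,G^A_{\mu\nu}\,.
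\end{equation}
In the mass insertion approximation we parametrize them, and the correction to the lightest fermion mass, by
\begin{equation}\label{eq:kdef}
\Big\{\frac{d_f}{e},\tilde d_f\Big\}=\frac{m_3\,{\rm Im}\big[\delta^R_{13}\delta^L_{31}\{k_\gamma,k_g\}\big]}{(16\pi^2)^2\,\tilde m^2}\,,\qquad
\Delta m_f=\frac{m_3\,\delta^R_{13}\delta^L_{31}\,k_m}{(16\pi^2)^2}\,.
\end{equation}
We set $t_u=\cot\beta$ and $t_d=t_e=\tan\beta$, and denote the hypercharge coupling by $g_1$.

\subsection{EDMs at One Loop}

With $\xi_i=16\pi^2\,t_f\,\mu^*M_i^*/\tilde m^2$, the results of Ref.~\cite{AHZ} for quarks and for the electron are
\begin{equation}\label{eq:oneloop}
\{k_\gamma,k_g,k_m\}_q=g_s^2\,\xi_3\Big\{\frac43Q_q,\ \frac{59}{6}+3\log\frac{|M_3|^2}{\tilde m^2},\ \frac89\Big\},\qquad
(k_\gamma)_e=-\frac12g_1^2\,\xi_1\,.
\end{equation}
All of them vanish when $\tilde m\to\infty$ at fixed $\mu$ and $M_i$.

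\subsection{EDMs at Two Loops -- Small $\mu$}

Three two loop diagrams survive this limit. In each, two sfermion lines cross over a single fermion line that contains two gauginos. The group factors are built from
\begin{equation}
\omega_{ij}=-2\sum_Ag_A^2\,T_i^AT_j^A\,,
\end{equation}
where $i,j=L,R,H$ label the three chiral superfields in the Yukawa coupling. Explicitly,
\begin{equation}\label{eq:omega}
\begin{array}{c|ccc}
 &\omega_{LR}&\omega_{LH}&\omega_{RH}\\ \hline
u&\ \frac83g_s^2+\frac29g_1^2\ &\ \frac32g_2^2-\frac16g_1^2\ &\ \frac23g_1^2\\
d&\frac83g_s^2-\frac19g_1^2&\frac32g_2^2+\frac16g_1^2&\frac13g_1^2\\
e&g_1^2&\frac32g_2^2-\frac12g_1^2&g_1^2
\end{array}
\end{equation}
We also use $\omega_H=\omega_{LH}+\omega_{RH}$. Finally, $\omega_\times=\omega_{LR}^2-8g_s^4$ for quarks and $\omega_\times=\omega_{LR}^2$ for the electron.

Our main result is that the complete flavor enhanced two loop (C)EDMs at order $1/\tilde m^2$ are
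\begin{equation}\label{eq:main}
\frac{d_f}{e}=\frac{{\rm Im}\langle K_\gamma\rangle}{(16\pi^2)^2}\,,\qquad
\tilde d_q=\frac{{\rm Im}\langle K_g\rangle}{(16\pi^2)^2}\,,
\end{equation}
where
\begin{align}
K_\gamma&=Q_fK_0+2T^3_f\,g_2^2\Big[\omega_{LR}\bar B+(\omega_{LR}-\omega_{RH})\frac{\ell(b)\log a}{b}\Big],\label{eq:Kgamma}\\
K_g&=K_0+3g_s^2\Big[\tfrac12(\omega_{LR}-3g_s^2)(J_2+\bar J_2)-\omega_{LH}B-\omega_{RH}\bar B\Big],\label{eq:Kg}\\
K_0&=\omega_\times X+\omega_{LR}\big(\omega_{LH}N+\omega_{RH}\bar N\big)\nonumber\\
&\quad-\omega_{LH}(\omega_{LR}-\omega_{RH})\frac{\log a}{2b}-\omega_{RH}(\omega_{LR}-\omega_{LH})\frac{\log b}{2a}\,.\label{eq:K0}
\end{align}
A bar denotes the exchange $a\leftrightarrow b$, and
\begin{equation}\label{eq:XNB}
X=\frac{J_2+\bar J_2}{6}-\frac{J_0}{2}\,,\qquad N=\frac{J_1}{2}+\frac{J_2}{6}-\frac{\bar J_2}{3}\,,\qquad B=J_1-\frac{J_2}{2}\,.
\end{equation}
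The functions $J_n(a,b)$ are given in closed form in Appendix~\ref{app:loop}. The unit of mass in $\log a$ and $\log b$ drops out by unitarity. The light masses and $\tan\beta$ enter only through
\begin{equation}\label{eq:ell}
\ell(b)=\frac{|M_2|^2\log\frac{b}{|M_2|^2}-|\mu|^2\log\frac{b}{|\mu|^2}-t_f\,\mu^*M_2^*\log\frac{|M_2|^2}{|\mu|^2}}{|M_2|^2-|\mu|^2}-1\,.
\end{equation}
In the mass insertion approximation these expressions reduce to
\begin{align}
k_\gamma&=Q_fk_0+2T^3_fg_2^2\Big[\omega_{LR}\Big(\frac{\pi^2}{6}-\frac54\Big)-(\omega_{LR}-\omega_{RH})\big(\ell(\tilde m^2)-1\big)\Big],\label{eq:kgamma}\\
k_g&=k_0+3g_s^2\Big[(\omega_{LR}-3g_s^2)\Big(\frac72-\frac{\pi^2}{3}\Big)-\omega_H\Big(\frac{\pi^2}{6}-\frac54\Big)\Big],\\
k_0&=\omega_\times\Big(1-\frac{\pi^2}{9}\Big)+\omega_{LR}\,\omega_H\,\frac{\pi^2+3}{18}-\omega_{LH}\,\omega_{RH}\,.\label{eq:k0}
\end{align}

The term containing $\ell$ has a simple origin. Loops of right-handed sfermions correct the higgsino Yukawa vertex with weight $\omega_{LR}$, and the Higgs Yukawa vertex with weight $\omega_{RH}$. In the mass basis the higgsino coupling to $f_R$ is therefore multiplied by the matrix $1-(\omega_{LR}-\omega_{RH})\log m_R^2/16\pi^2$. This couples $u_R$ to third generation squarks with strength proportional to $y_t$, and a chargino loop then gives Eq.~\eqref{eq:LL}. The off-diagonal entries of $\log m_R^2$ do not change when $m_R^2$ is rescaled. The EDM thus remains nonzero even if all right-handed squarks are taken much heavier than the left-handed ones.

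For the electron $\omega_{LR}=\omega_{RH}$, because the lepton doublet and $H_d$ have the same gauge charges. Its leading power EDM is then independent of $\mu$, $M_i$ and $\tan\beta$,
\begin{equation}\label{eq:ke}
(k_\gamma)_e=-\frac{g_1^2}{12}\Big[(19-\pi^2)\,g_1^2-3(10-\pi^2)\,g_2^2\Big].
\end{equation}
The small coefficient of $g_2^2$ is an accident of taking $m_L=m_R$.

\subsection{Reach in the Sfermion Mass}

We use fixed inputs appropriate to a scale of a few hundred TeV: $g_s^2=0.76$, $g_2^2=0.39$, $g_1^2=0.14$, $m_t=120$~GeV and $m_\tau=1.8$~GeV. The two loop coefficients are then
\begin{equation}
(k_\gamma)_u=1.72-0.766\,\ell\,,\qquad (k_g)_u=0.25\,,\qquad (k_\gamma)_e=-0.013\,.
\end{equation}
For the up quark in our benchmark $\ell=2\log\hat m-3.31$, where $\hat m=\tilde m/{\rm TeV}$. We omit the down quark, whose two loop contribution is suppressed by $m_b/m_t$.

Leading order QCD running~\cite{Degrassi} down to 2~GeV gives $\tilde d_q\to\rho\,\tilde d_q$ and $d_q\to\rho^2d_q+8eQ_q(\rho^2-\rho)\tilde d_q$, with $\rho\simeq0.86$. The same factor applies to the term containing $\ell$. That term is generated by a four fermion operator whose only colored fields form the quark tensor current, so it runs like the EDM. At 2~GeV we use~\cite{Kaneta}
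\begin{equation}
d_p=0.73\,d_u-0.40\,e\tilde d_u+\dots\,,\qquad d_n=-0.18\,d_u+0.10\,e\tilde d_u+\dots\simeq-d_p/4\,.
\end{equation}
Adding the one and two loop terms, we find for the benchmark
\begin{align}
d_p&\simeq\frac{8.5\times10^{-24}\,e\,{\rm cm}}{\hat m^2}\Big[2.09-0.83\log\hat m+\frac{2900}{\hat m^2}\big(\log\hat m-3.84\big)\Big],\label{eq:dp}\\
d_e&\simeq-\frac{1.7\times10^{-27}\,e\,{\rm cm}}{\hat m^2}\Big[1+\Big(\frac{58}{\hat m}\Big)^2\Big].\label{eq:de}
\end{align}
The last term in each bracket is the one loop contribution. The EDM entries of Tab.~\ref{tab:reach} follow from these two equations.

The two loop term in $d_p$ is about 8 times the one loop term at $\tilde m=100$~TeV. At 1~PeV it is about 400 times larger, and $|d_p|\simeq3\times10^{-29}\,e\,$cm. For comparison, the one loop term with heavy higgsinos, $\mu=\tilde m$, gives a proton reach of 2.1~PeV with the same inputs. Light higgsinos thus do almost as well as heavy ones.

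The two loop nucleon EDM is dominated by the quark EDM, whose matrix element is a tensor charge known from lattice QCD. The one loop result is dominated by the CEDM, whose matrix element is uncertain by a factor of a few~\cite{Kaneta}. We have also left its logarithm unresummed. Neither matters much for the comparison, since a factor of three in the one loop term moves its reach by only about a third.

\subsection{EDMs at Two Loops -- Large $\mu$}

Appendix~\ref{app:calc} also gives all two loop terms with at least one power of $\alpha_s$ for arbitrary $\mu$, at zeroth order in the gaugino masses. For the up quark with $|\mu|=\tilde m$, Eq.~\eqref{eq:heavy} gives $k_\gamma\simeq0.01$ and $k_g\simeq-0.03$. At $\tilde m=1$~PeV the one loop values are $0.5$ and $-11$. The heavy higgsino predictions of Ref.~\cite{AHZ} for quark (C)EDMs are therefore essentially unchanged.

\section{Implications for the Up Quark Mass and Strong CP}\label{sec:mass}

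Without the external gauge field, the same diagrams correct the lightest fermion mass. The general result is Eq.~\eqref{eq:Km}. For light higgsinos it gives
\begin{equation}\label{eq:km}
k_m=\frac12\omega_{LR}\,\omega_H-\omega_{LH}\,\omega_{RH}-\omega_\times\Big(\frac{\pi^2}{6}-\frac32\Big).
\end{equation}
For the up quark $k_m=0.68$. With $m_u/m_t\simeq7\times10^{-6}$ this means
\begin{equation}\label{eq:dmu}
\frac{\Delta m_u}{m_u}\simeq4\,\delta^R_{ut}\,\delta^L_{tu}\,.
\end{equation}
The coefficient depends on $\tilde m$ only through the running couplings.

A radiative up quark mass was discussed in Refs.~\cite{minisplit,AHZ,MPR}. The one loop mechanism needs $\mu M_3\cot\beta\gtrsim10^{-3}\,\tilde m^2$, and hence heavy higgsinos if the squarks are at a PeV. Eq.~\eqref{eq:dmu} removes this requirement. Mass insertions of about $0.5$ generate the whole up quark mass with light higgsinos and for any $\tan\beta$. The two loop term matters for heavy higgsinos too. At $\mu=\tilde m=1$~PeV it gives $k_m\simeq0.29$, against $0.53$ at one loop.

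If there is no axion, the phase of $\Delta m_u$ shifts $\bar\theta$. The one loop shift~\cite{MPR} falls as $\mu M_3/\tilde m^2$, and a widely split spectrum has recently been used to protect a spontaneous CP solution of the strong CP problem~\cite{Hor}. The two loop shift is not reduced by the splitting. Barring cancellations, $|\bar\theta|\lesssim10^{-10}$ requires
\begin{equation}\label{eq:theta}
|{\rm Im}(\delta^R_{ut}\delta^L_{tu})|\lesssim3\times10^{-11}.
\end{equation}
For the benchmark at $\tilde m=1$~PeV this is about 1300 times stronger than the one loop bound, and it weakens only logarithmically with $\tilde m$. Models without an axion must meet it through their flavor structure. We have not evaluated it for the specific textures of Ref.~\cite{Hor}.

\section{Discussion}\label{sec:disc}

With light gauginos and higgsinos, the leading flavor enhanced effects of heavy sfermions arise at two loops. We have computed them for arbitrary sfermion mass matrices. In our benchmark they extend the projected reach of the neutron and proton EDMs by factors of about three and seven. The proton EDM then tests squarks beyond a PeV. It does so through $1$--$3$ mixing in the up sector, so it complements kaon mixing. The bounds on $\tilde m$ from present EDM data change little, and the immediate new constraint is Eq.~\eqref{eq:theta}.

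The numerical estimates omit the electroweak and top Yukawa running of the dipoles. They also omit three loop logarithms from the mixing of four quark operators into the dipoles. For heavy higgsinos there are further purely electroweak two loop diagrams, which we have not computed. They would be needed to extend Eq.~\eqref{eq:ke} to $|\mu|\sim\tilde m$.

\appendix

\section{The Two Loop Calculation}\label{app:calc}

\subsection{Diagrams and group factors}

A two loop $\bar f_Rf_LH$ vertex is of fifth order in the couplings, counting quartic vertices twice and not counting the external gauge field. With its Yukawa couplings neglected, each external fermion can change flavor only by turning into a sfermion at a gaugino vertex $\phi^\dagger\psi\lambda$. One vertex proportional to the Yukawa matrix is needed to flip chirality. For massless gauginos, each of the two $\lambda$ lines must end on a conjugate gaugino vertex. This uses all five powers, so there are no internal gauge bosons and no quartic vertices.

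The chirality flip could occur at the trilinear scalar vertex proportional to $\mu^*$. Both conjugate vertices must then lie on a higgsino line, since no vertex is left to absorb a matter fermion. These diagrams are purely electroweak, and they are power suppressed for $|\mu|\ll\tilde m$. We do not consider them further.

Write the remaining interactions as $-\frac12\chi{\cal M}\chi+{\rm h.c.}$, with ${\cal M}_{\lambda^A\psi}=\sqrt2g_A\phi^\dagger T^A$ and ${\cal M}_{\psi_i\psi_j}=y_{ijk}\phi_k$. In Euclidean space, with $D_\mu=i\Pi_\mu$, the chirality flipping kernel is
\begin{equation}\label{eq:chain}
{\cal M}-{\cal M}\frac1{\slashed\Pi}{\cal M}^\dagger\frac1{\slashed\Pi}{\cal M}
+{\cal M}\frac1{\slashed\Pi}{\cal M}^\dagger\frac1{\slashed\Pi}{\cal M}\frac1{\slashed\Pi}{\cal M}^\dagger\frac1{\slashed\Pi}{\cal M}\,.
\end{equation}
The sfermions are contracted and the Higgs is set to its vacuum value. The second term gives one loop diagrams with weight $\omega_{LH}$ for a left-handed sfermion and $\omega_{RH}$ for a right-handed one.

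In the third term the three inner vertices carry $\phi_L$, $\phi_R$ and $H$ in some order. Reading from the $f_R$ end, the diagram is one particle irreducible when $\phi_L$ precedes $\phi_R$. This leaves
\begin{equation}\label{eq:weights}
{\rm I}:(\phi_L,H,\phi_R),\qquad {\rm II}_L:(\phi_L,\phi_R,H),\qquad {\rm II}_R:(H,\phi_L,\phi_R),
\end{equation}
with weights $\omega_\times$, $\omega_{LR}\,\omega_{LH}$ and $\omega_{LR}\,\omega_{RH}$. The weight $\omega_\times$ differs from $\omega_{LR}^2$ because two crossed gluinos give $T^AT^BT^AT^B=-2/9$ in place of $16/9$. Diagram ${\rm II}_R$ is the mirror image of ${\rm II}_L$.

Light masses cost powers of $1/\tilde m$ unless a loop momentum is soft. A tree level dimension six operator contains only one sfermion, and two such operators give $1/\tilde m^4$. A soft contribution at order $1/\tilde m^2$ must therefore come from a one loop operator that contains both external fermions. By the vertex counting above, its two extra legs are fermions: a gaugino and a higgsino, or two SM fermions. The soft loop is then the line with the Higgs insertion in diagram II or I. We thus keep the light masses on that line only.

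We treat the two propagators adjacent to the Higgs as one segment. In diagram I this segment is $1/(\slashed\Pi^2+m_k^2)$, where $m_k$ serves only as an infrared regulator. In diagram II it is $G(\slashed\Pi^2)$, with
\begin{equation}\label{eq:G}
G(t)=\frac{t-t_f\,\mu^*M^*}{(t+|M|^2)(t+|\mu|^2)}\,,\qquad h\equiv tG\,,\qquad \hat h\equiv-t^2G'\,.
\end{equation}
Here $M$ is the mass of the gaugino that mixes with the higgsino. The two terms in the numerator come from the momentum and mass parts of the propagators.

All three diagrams now have the form
\begin{equation}\label{eq:kite}
\int d^4y\,d^4z\;S_1(x,z)\,S_2(z,y)\,S_3(y,x')\,P_a(x,y)\,P_b(z,x')\,,
\end{equation}
with fermion segments $S_n$. Let the segments carry momenta $k$, $k+l$ and $l$, and define
\begin{equation}
s=k^2,\quad t=l^2,\quad u=k\cdot l,\quad v=s+u,\quad w=(k+l)^2,\quad \Gamma=st-u^2 .
\end{equation}
The sfermion propagators are $P_a=1/(s+a)$ and $P_b=1/(t+b)$. The segments are $(\slashed k/s,\,1/w,\,\slashed l/t)$ in diagram I and $(\slashed k/s,\,(\slashed k+\slashed l)/w,\,G)$ in diagram ${\rm II}_L$.

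By unitarity we may subtract from $P_a$ and $P_b$ a propagator with a fixed mass. All integrals then converge in the ultraviolet, so we work in four dimensions and leave the subtraction implicit.

\subsection{Extracting the dipole}

We use the standard background field method~\cite{background} with a constant Abelian field. Let ${\cal F}=\frac i2\gamma_\mu\gamma_\nu F_{\mu\nu}$, so that $\slashed\Pi^2=\Pi^2+q{\cal F}$ for charge $q$. On shell the kernel is $m+C{\cal F}$, and $d_f/e$ or $\tilde d_q$ is ${\rm Im}\,C_{11}$.

Write $[x,y]=F_{\mu\nu}x_\mu y_\nu$. Each propagator is a phase $e^{-iq[x,y]/2}$ times a translation invariant function. The external charge $q$ and the charges $q_n$ flowing along the segments obey $q_2=q_1+q_3-q$. Terms linear in $F$ have three sources.

\emph{Spin terms $\sigma_n$.} In segment $n$, $\slashed p/p^2$ is shifted by $-q_n\{\slashed p,{\cal F}\}/2p^4$, or $G$ is shifted by $q_nG'{\cal F}$. Scalar propagators have no such term.

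\emph{Flux terms $\varphi_n$.} Relative to a straight line from $x'$ to $x$, the phases combine into
\begin{equation}
-\tfrac i2\Big(q_1[x-z,x-y]+(q_3-q)[z-x',y-x']+q\,[x-y,y-x']\Big).
\end{equation}
These three terms define $\varphi_{1,2,3}$. Each coordinate difference acts as $i\partial/\partial p$ on the corresponding line.

\emph{External term $\varepsilon$.} Expand the incoming spinor about $x$ and use $\slashed\Pi\psi=0$, that is $D^2\psi=q{\cal F}\psi$. This gives a factor $q{\cal F}(x-x')^2/8$. It acts as $-\frac18q{\cal F}\,\partial_p^2$ on a momentum $p$ routed through $P_a$ and $S_3$.

The dipole coefficient of a diagram is therefore
\begin{equation}\label{eq:combine}
q_1(\sigma_1+\sigma_2+\varphi_1)+q_3(\sigma_2+\sigma_3+\varphi_2)+q\,(\varepsilon+\varphi_3-\varphi_2-\sigma_2)\,.
\end{equation}

Averaging over the common orientation of $k$ and $l$ gives $\slashed p\,\slashed p'\to p\cdot p'$ and $\slashed p\,{\cal F}\slashed p'\to0$, for $p,p'$ any linear combinations of $k$ and $l$. It also gives $i[k,l]\slashed k\slashed l\to\Gamma{\cal F}/6$. The second column of Tab.~\ref{tab:int} follows, with measure $ds\,dt/(16\pi^2)^2$.

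The average over the relative angle follows from the Chebyshev expansion of $1/w$. With $s_>=\max(s,t)$ and $s_<=\min(s,t)$,
\begin{equation}\label{eq:ang}
\frac1w\to\frac1{s_>},\qquad \frac uw\to-\frac{s_<}{2s_>},\qquad \frac{u^2}{w}\to\frac{s_<(s+t)}{4s_>},\qquad \frac{v}{w^2}\to\frac{\theta(s-t)}{s}.
\end{equation}
In particular $v/w\to\kappa(s,t)$, which equals $1-t/2s$ for $s>t$ and $s/2t$ for $s<t$. Integrating by parts in $s$, with vanishing boundary terms, gives the last two columns of Tab.~\ref{tab:int}.

\begin{table}[tb]
\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{cccc}
\hline\hline
&integrand&$s>t$&$s<t$\\ \hline
\multicolumn{4}{c}{Diagram I}\\
$\sigma_1$&$-\frac{u}{2sw}P_aP_b$&$\frac{t}{4s^2}$&$\frac1{4t}$\\
$\sigma_2$&0&0&0\\
$\sigma_3$&$-\frac{u}{2tw}P_aP_b$&$\frac1{4s}$&$\frac{s}{4t^2}$\\
$\varphi_1$&$-\frac{u}{2w}P_a'P_b$&$\frac{t}{4s^2}$&$-\frac1{4t}$\\
$\varphi_2$&$-\frac{u}{2w}P_aP_b'$&$-\frac1{4s}$&$\frac{s}{4t^2}$\\
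$\varphi_3$&$\frac1w\big(\frac{\Gamma}{3t}-\frac s2\big)P_a'P_b$&$-\frac{t}{12s^2}$&$\frac{2s+3t}{12t^2}$\\
$\varepsilon$&$-\frac1{2w}\big[u(sP_a)''+\big(\frac{2u^2}{t}-s\big)P_a'-\frac utP_a\big]P_b$&$\frac{t-s}{4s^2}$&$\frac{s-t}{4t^2}$\\ \hline
\multicolumn{4}{c}{Diagram ${\rm II}_L$}\\
$\sigma_1$&$-\frac{vh}{2sw}P_aP_b$&$h\frac{t-2s}{4s^2}$&$-\frac h{4t}$\\
$\sigma_2$&$-\frac{vh}{2w^2}P_aP_b$&$-\frac h{2s}$&0\\
$\sigma_3$&$-\frac{v\hat h}{tw}P_aP_b$&$-\frac{\kappa\hat h}{t}$&$-\frac{\kappa\hat h}{t}$\\
$\varphi_1$&$-\frac{vh}{2w}P_a'P_b$&$\frac{ht}{4s^2}$&$\frac h{4t}$\\
$\varphi_2$&0&0&0\\
$\varphi_3$&$\frac{\Gamma\hat h}{3tw}P_a'P_b$&$-\frac{\hat ht}{12s^2}$&$\hat h\frac{2s-3t}{12t^2}$\\
$\varepsilon$&$-\frac v{2w}\big[h(sP_a)''+\frac{2u\hat h}{t}P_a'-\hat h'P_a\big]P_b$&$\ \frac{\kappa\hat h'}2+\frac{(2h-\hat h)t}{4s^2}\ $&$\ \frac{\kappa\hat h'}2+\hat h\frac{t-2s}{4t^2}$\\
\hline\hline
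\end{tabular}
\caption{Terms linear in the background field. The last two columns multiply $P_aP_b$. For $\varphi_2$ the integration by parts is in $t$. In diagram I, $\varepsilon$ has an additional term $-\frac12\delta(s-t)$, from the kink of $s_</s_>$ at $s=t$.}
\label{tab:int}
\end{table}

Inserting the table into Eq.~\eqref{eq:combine}, and using the definitions in Appendix~\ref{app:loop}, we obtain
\begin{align}
{\rm I}&=\tfrac12q_1J_2+\tfrac12q_3\bar J_2+qX\,,\label{eq:I}\\
{\rm II}_L&=\int\! ds\,dt\,P_aP_b\bigg\{\kappa\Big(\frac{q\hat h'}{2}-\frac{q_3\hat h}{t}\Big)-\frac{q\,\hat h\,s_<}{3s_>^2}\nonumber\\
&\hspace{3cm}+\theta(s-t)\,h\,\frac{q_1(t-2s)-q_3s+q(s+t)}{2s^2}\bigg\}.\label{eq:IIgen}
\end{align}
These hold for any $\mu$.

For light higgsinos, $h$ and $\hat h$ go from 0 to 1 at $t\ll a,b$. Write $\kappa=1+(\kappa-1)$. The term with $\kappa\to1$ factorizes, and in all other terms we may set $h=\hat h=1$. This gives
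\begin{equation}\label{eq:II}
{\rm II}_L=V(a)D(b)-q_1B+q_3\bar B+qN\,,
\end{equation}
where
\begin{equation}\label{eq:VD}
V(a)=\int\! ds\,P_a=-\log a+{\rm const},\qquad
D(b)=\int\! dt\,P_b\Big(\frac{q\hat h'}2-\frac{q_3\hat h}{t}\Big)=\frac{q/2-q_3\,\ell(b)}{b}\,.
\end{equation}
Here $\ell(b)=b^2\int dt\,G/(t+b)^2$, which equals Eq.~\eqref{eq:ell} up to power corrections.

It remains to assign the charges. In a photon background $q=Q_f$, and the only charged gaugino is the wino in the segment with the Higgs insertion. It accounts for a part $g_2^2$ of $\omega_{LH}$ and has $q_3=2T^3_f$. For a gluon background in a Cartan direction we normalize to $q=1$. The identity $T^AT^CT^A=-T^C/6$ shows that the squark at an external gluino vertex carries average charge $-1/8$ in every diagram. Each gluino therefore carries $9/8$. The charge weighted group factor of an end segment is then $3g_s^2(\omega_{LR}-3g_s^2)$ in diagram I and $3g_s^2\,\omega_{LH}$ in diagram ${\rm II}_L$.

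\subsection{Rotation to the mass basis}

In terms of the tree level mass matrix $m_0$, the irreducible mass and dipole kernels are
\begin{equation}
m_0+v_Rm_0+m_0v_L+\Sigma_m+\dots\,,\qquad c_Rm_0+m_0c_L+\Sigma_C+\dots\,.
\end{equation}
Here $\Sigma_{m}$ and $\Sigma_C$ are the sums of the diagrams~\eqref{eq:weights}, and the dots are terms with $m_0$ at the far left or far right. The second term of Eq.~\eqref{eq:chain} gives $16\pi^2v_L=\omega_{LH}V(m_L^2)$ and $16\pi^2c_L=\omega_{LH}D(m_L^2)$, with $q_3$ assigned to each gaugino as above. The same holds for $L\leftrightarrow R$.

Both kernels are multiplied by the same wave function factors. These cancel from the flavor enhanced terms when $m_0$ is expressed through the physical mass matrix $m$. We find
\begin{equation}\label{eq:C}
C=\Sigma_C-v_R\,m\,c_L-c_R\,m\,v_L+\dots\,.
\end{equation}
The omitted terms have $m$ at one end, so their $11$ entry is proportional to $m_1$. The same is true of chirality conserving operators after use of the equations of motion.

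The subtraction in Eq.~\eqref{eq:C} changes the weight of $V(a)D(b)$ in Eq.~\eqref{eq:II} from $\omega_{LR}\,\omega_{LH}$ to $(\omega_{LR}-\omega_{RH})\,\omega_{LH}$. Adding Eq.~\eqref{eq:I} and the mirror diagram gives Eqs.~\eqref{eq:main}--\eqref{eq:K0}.

For the mass, write the kernel as $(1+v_R)m_0(1+v_L)+\Sigma_m-v_Rm_0v_L+\dots$. The Hermitian factors change neither the rank of $m_0$ nor the phase of its determinant. The flavor enhanced shift of the lightest eigenvalue is therefore $(\Sigma_m-v_Rm_0v_L)_{11}$. At zero field the integrands of diagrams I and ${\rm II}_L$ are $uP_aP_b/w$ and $vhP_aP_b/w$. Hence $\Delta m_f=\langle K_m\rangle/(16\pi^2)^2$, with
\begin{align}\label{eq:Km}
K_m=\int\! ds\,dt\,P_aP_b\Big[&-\omega_\times\frac{s_<}{2s_>}+\omega_{LR}\,\omega_{LH}\,\kappa(s,t)h(t)\nonumber\\
&+\omega_{LR}\,\omega_{RH}\,\kappa(t,s)h(s)-\omega_{LH}\,\omega_{RH}\,h(s)h(t)\Big].
\end{align}

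\subsection{Checks}

For a one loop diagram with fermion segment $G$ of charge $q_3$ and scalar line $P$, the rules above give the dipole $\int dt\,t\,[q_3G'P-\frac q2G\,(tP)'']$. In units of $\tilde m$, take $G=1/(t+x)$ with $x\ll1$ and $P=1/(t+1)^4$. The result is $q/2+q_3(\log x+17/6)$. With $q_3=9/8$ and weight $8g_s^2/3$ this reproduces the coefficient $59/6+3\log x$ in Eq.~\eqref{eq:oneloop}. The EDMs there are reproduced as well, which confirms our sign convention.

For leptons, the wino part of $c_L$ is proportional to $(3/4-\ell)/b$, whose derivative is $(\ell-7/4)/b^2$. This agrees, including the constant, with the small mass limit of the wino-higgsino loop functions for $\mu\to e\gamma$ in Ref.~\cite{AHZ}.

At two loops, our routing of the external momentum and our splitting of the flux are not left-right symmetric. Diagram I must nevertheless be symmetric under $a\leftrightarrow b$, $q_1\leftrightarrow q_3$. Eq.~\eqref{eq:I} is.

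\section{Loop Functions}\label{app:loop}

With $\Phi(r)=\pi^2/6-{\rm Li}_2(1-r)$, the basic integrals are
\begin{align}
J_0&=\int_0^\infty\!\frac{ds}{(s+a)(s+b)}=\frac{\log(a/b)}{a-b}\,,\\
J_1&=\int_{s>t}\!ds\,dt\,\frac{P_aP_b}{s}=\frac{\Phi(a/b)}{a}\,,\\
J_2&=\int_{s>t}\!ds\,dt\,\frac{t\,P_aP_b}{s^2}=\frac1a\Big[\log\frac ab-1+\frac ba\,\Phi(a/b)\Big].
\end{align}
The mass insertion approximation needs $\partial_a\partial_b$ at $a=b=1$. Using $\Phi(1)=\pi^2/6$, $\Phi'(1)=1$ and $\Phi''(1)=-1/2$, we get
\begin{equation}
J_0\to\frac13\,,\qquad J_1\to\frac12\,,\qquad J_2\to j\equiv\frac72-\frac{\pi^2}{3}\,.
\end{equation}
This gives Eqs.~\eqref{eq:kgamma}--\eqref{eq:k0}.

In the same approximation, the variables $z=s/(1+s)$ and $y=t/(1+t)$ turn $ds\,dt\,P_aP_b$ into $dz\,dy$ on the unit square. One finds
\begin{equation}
\int\! dz\,dy\,\frac{s_<}{2s_>}=\frac{\pi^2}{6}-\frac32\,,\qquad
\int_0^1\! dz\,\kappa=\frac12+\frac{y\log y}{2(1-y)}-\frac{(1-y)\log(1-y)}{2y}\,.
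\end{equation}
The second expression integrates to $1/2$, which gives Eq.~\eqref{eq:km}.

For $|\mu|=\tilde m$ and massless gauginos, $h=y$ and $\hat h=y^2$. Eqs.~\eqref{eq:IIgen} and~\eqref{eq:Km} then give
\begin{equation}\label{eq:heavy}
{\rm II}_L\to q_1\Big(\frac j2-\frac16\Big)-\frac{q_3}{8}+q\Big(\frac j6+\frac1{16}\Big),\qquad
\int\! dz\,dy\,\kappa\,h=1-\frac{\pi^2}{12}\,.
\end{equation}

\end{document}
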